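\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\V}{\mathbf V}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\ida}{\mathfrak a}
\newcommand{\Ox}{\mathcal O}
\newcommand{\Jn}{\mathcal J_n}
\newcommand{\Po}{\C[x_1,\ldots,x_s]}
\newcommand{\Na}{Nash_n(X)}
\newcommand{\Jc}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mt}{\langle t\rangle}

\begin{document}

\title{A short proof of the higher-order version of Nobile's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of D. Duarte states that the higher Nash blowup of a normal hypersurface is an
isomorphism only when the hypersurface is non-singular. In this note we will deduce it from the
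definition, in less than a page, by looking at a single determinant. We will also recover his
descriptions of the center and of the fibers of this blowup. Finally, by an independent argument
based on the computation of a trace, we will extend the theorem to every irreducible complex variety.
\end{abstract}

\section*{Introduction}

The aim of this note is to give an elementary proof that higher Nash blowups do modify singular
varieties. Let us recall their construction (see \cite{Y}, \cite{D2}).

Fix $n\geq1$ and let $X\subset\C^s$ be a reduced algebraic variety of pure dimension $d$, with
singular locus $S(X)$. Take variables $t=(t_1,\ldots,t_s)$ and put $V=\mt/\mt^{n+1}$, where
$\mt=\langle t_1,\ldots,t_s\rangle\subset\C[t]$. For $p\in X$, with local ring $(\Ox_{X,p},\m_p)$,
the substitution $t\mapsto x-p$ maps $V$ onto $\m_p/\m_p^{n+1}$. Call $N_p$ its kernel. At
non-singular points all the $N_p$ have the same dimension $M$, and they define a morphism
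$$G_n:X\setminus S(X)\rightarrow Gr(M,V),\qquad p\mapsto N_p.$$
The \textit{higher Nash blowup} $\Na$ is the closure of the graph of $G_n$ in $X\times Gr(M,V)$,
together with its projection $\pi_n$ to $X$. It is customary to use
$T^n_pX=(\m_p/\m_p^{n+1})^{\vee}$ in place of $N_p$. This makes no difference, because $T^n_pX$ is
the annihilator of $N_p$. Observe that $\pi_n$ is an isomorphism exactly when $G_n$ extends to a
morphism on all of $X$.

A. Nobile proved that $\pi_1$ is an isomorphism if and only if $X$ is non-singular (\cite{No}).
D. Duarte obtained the same conclusion for every $n$ when $X$ is a normal hypersurface
(\cite{D2}, Theorem 4.13). We know of two proofs of this theorem. The original one identifies $\Na$
with the blowup of the maximal minors of a higher-order Jacobian matrix. It uses an echelon form of
that matrix, the module of differentials of order $n$, and theorems of Yasuda, Oneto--Zatini and
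Villamayor on blowups of modules (\cite{Y}, \cite{OZ}, \cite{V}). The second one, due to Duarte and
L. N\'u\~nez-Betancourt (\cite{DN}, Section 4.2), is valid in any characteristic. It rests on two
theorems of \cite{BD} about the module of differentials of order $n$ of a hypersurface: normality
implies that it is torsion-free, and its freeness implies regularity. The former needs a
presentation of the module and the echelon form, and the latter an estimate of Hilbert functions.

Our proof needs none of these tools. In Section 1 we will write $N_p$ as the image of a
multiplication map. In Section 2 we will see that, if $G_n$ extends, then $S(X)$ is locally the zero
set of one determinant, and this is impossible for a normal variety. The whole proof consists of
lemma \ref{l. mult} and theorem \ref{t. normal}. Its closing comparison of dimensions is the one
used in \cite{D2}, where the application to Nobile's theorem is credited to T. Yasuda. What we remove
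is the theory that led to it. The same lemma will also give the descriptions of the center and of the
fibers of $\pi_n$ found in \cite{D2}.

In the last section, which is independent of the others, we will give a second self-contained proof.
It is longer than the first, but it assumes neither that $X$ is normal nor that it is a hypersurface.
Earlier cases include normal toric varieties (\cite{D1}), toric curves (\cite{CDG}) and quotient
varieties (\cite{DN}). More recently, S. Saoji treated varieties defined by homogeneous equations, as
well as the order $n=2$ (\cite{S}). The general case is left open in \cite{S}, and we are not aware
of a previous proof.


\section{The higher-order Jacobian matrix as a multiplication map}

Let us look first at an example. Take $F=x_1^3-x_2^2$, $n=2$, and $p=(a,b)\in\V(F)$. Modulo $\mt^3$
we have
\begin{align*}
F(p+t)&=3a^2t_1-2bt_2+3at_1^2-t_2^2,\\
t_1F(p+t)&=3a^2t_1^2-2bt_1t_2,\\
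t_2F(p+t)&=3a^2t_1t_2-2bt_2^2.
\end{align*}
These three vectors span $N_p$. They are linearly independent except at the origin, where the last
two vanish.

In general, let $F\in\Po$ be reduced and non-constant, and let $X=\V(F)$. Put $W=\C[t]/\mt^n$. For
$p\in X$ we have $F(p+t)\in\mt$, so there is a linear map
$$\varphi_p:W\rightarrow V,\qquad g(t)\mapsto g(t)F(p+t).$$
In the monomial bases, its entries are polynomials in $p$.

\begin{lem}\label{l. mult}
Let $p\in X=\V(F)$.
\begin{itemize}
\item[(i)] The image of $\varphi_p$ is $N_p$.
\item[(ii)] $\varphi_p$ is injective if and only if $p$ is non-singular.
\end{itemize}
In particular, $M=\dim W$.
\end{lem}
\begin{proof}
The ring $\C[t]/(\langle F(p+t)\rangle+\mt^{n+1})$ is already local, so it equals
$\Ox_{X,p}/\m_p^{n+1}$. This gives $(i)$. If $p$ is non-singular, $F(p+t)$ vanishes to order exactly
$1$ at $t=0$. Multiplying it by a polynomial of order at most $n-1$ gives one of order at most $n$,
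so $\varphi_p$ is injective. If $p$ is singular, $F(p+t)\in\mt^2$ and $\varphi_p(t_1^{n-1})=0$.
\end{proof}

\begin{rem}\label{r. jac}
The coefficient of $t^{\alpha}$ in $\varphi_p(t^{\beta})$ is
$\partial^{\alpha-\beta}F(p)/(\alpha-\beta)!$ if $\alpha\geq\beta$, and zero otherwise. Hence the
matrix of $\varphi_p$ is the transpose of the higher-order Jacobian matrix $\Jc_n(F)_{|p}$ of
\cite{D2}, and the lemma reproves Theorem 2.1 and Proposition 3.3 of that paper. The rows of this
matrix also appear as products in \cite{D2}, Section 4.2, and in \cite{BD}, Section 2, where they
serve as relations for the module of differentials of order $n$.
\end{rem}


\section{Applications to hypersurfaces}

We now draw the consequences of lemma \ref{l. mult}, starting with the main one.

\subsection{Nobile's theorem for normal hypersurfaces}

We will use two textbook facts about an irreducible variety. The zero set of one regular function, if
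it is not empty, has codimension at most one (\cite{E}, Theorem 10.1). If the variety is normal, its
singular locus has codimension at least two (\cite{E}, Theorem 11.5).

\begin{teo}\label{t. normal}(\cite{D2}, Theorem 4.13)
Let $F\in\Po$ be irreducible and assume that $X=\V(F)$ is normal. For any $n\geq1$, the map
$\pi_n:\Na\rightarrow X$ is an isomorphism if and only if $X$ is non-singular.
\end{teo}
\begin{proof}
If $X$ is non-singular, $G_n$ is defined everywhere and there is nothing to prove. Conversely,
suppose that $G_n$ extends to $X$ and that $p_0$ is a singular point. Choose a linear map
$\lambda:V\rightarrow W$ that is injective on the $M$-dimensional space $G_n(p_0)$. Then $\lambda$ is
injective on $G_n(p)$ for all $p$ in some open neighborhood $U\subset X$ of $p_0$. Consider the
polynomial function
$$h(p)=\det(\lambda\circ\varphi_p:W\rightarrow W).$$
We apply lemma \ref{l. mult} to $p\in U$. If $p$ is non-singular, $\varphi_p$ is injective with image
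$G_n(p)$, so $h(p)\neq0$. If $p$ is singular, $\varphi_p$ is not injective, so $h(p)=0$. Therefore
the non-empty set $S(X)\cap U$ is the zero set of $h$ in $U$, and it has codimension at most one.
This contradicts normality.
\end{proof}

\begin{rem}
The lemma and the theorem hold, with the same proofs, over any algebraically closed field.
The argument also shows that $\pi_n^{-1}(p_0)$ is infinite for every singular point $p_0$ of a normal
hypersurface. Otherwise, choose $\lambda$ injective on each of the finitely many spaces in this
fiber. The pairs $(p,N)\in\Na$ such that $\lambda|_N$ is not injective form a closed set. Its image
under the proper map $\pi_n$ is closed and misses $p_0$, and we can take $U$ to be the complement.
For $F=xy-z^4$ and $n=2$, the infinite fiber was found in \cite{D2}, Example 4.6, using Gr\"obner
bases.
\end{rem}

\subsection{The center and the fibers of the higher Nash blowup}

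The other two main results of \cite{D2} played no role above, but they follow quickly from the same
lemma. Let $F$ be reduced and non-constant, $X=\V(F)$, and denote by $\Delta_J$ the
$(M\times M)$-minors of $\Jc_n(F)$. Take new variables $\tau$ and $u=(u_J)$.

\begin{pro}(\cite{D2}, Proposition 4.10 and Theorem 4.3)
\begin{itemize}
\item[(a)] $\Na$ is the blowup of $X$ along the ideal $\Jn\subset\C[X]$ generated by the $\Delta_J$.
\item[(b)] Assume $0\in X$, and let $A\subset\C[x,\tau,u]$ be the ideal generated by $F$ and the
$u_J-\tau\Delta_J$. Setting $x=0$ in $A\cap\C[x,u]$ gives homogeneous equations for the set of limits
of the spaces $T^n_pX$, as $p\rightarrow0$ through non-singular points.
\end{itemize}
\end{pro}
\begin{proof}
By lemma \ref{l. mult} and remark \ref{r. jac}, $\V(\Jn)=S(X)$, and outside this set the
$\Delta_J(p)$ are the Pl\"ucker coordinates of $N_p$. Thus $\Na$ is the closure of the graph of
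$p\mapsto[\Delta_J(p)]_J$, which is the blowup of $\Jn$.

Since $\C[x,\tau,u]/A=\C[X][\tau]$, the ideal $A\cap\C[x,u]$ is the kernel of the map
$\C[x,u]\rightarrow\C[X][\tau]$, $u_J\mapsto\tau\Delta_J$. The image of this map is the Rees algebra
of $\Jn$. By $(a)$, that ideal defines $\Na$, and setting $x=0$ defines $\pi_n^{-1}(0)$. This fiber
is the set of limits, because the Zariski and Euclidean closures of the graph of $G_n$ agree.
\end{proof}


\section{Nobile's theorem for arbitrary varieties}

In this section $X\subset\C^s$ is any irreducible variety of dimension $d\geq1$. If $\pi_n$ is an
isomorphism, the local rings of $X$ carry many differential operators of order $n$. Our goal is to
turn them into derivations.

Fix $p\in X$. Let $R=\Ox_{X,p}$, let $K$ be its field of fractions, and put $L=\binom{n+d}{d}$.
Choose a transcendence basis $y=(y_1,\ldots,y_d)$ of $K$ over $\C$. From now on $\partial^{\alpha}$
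denotes a partial derivative with respect to $y$, acting on $K$. Let
$$D^k=\Big\{\sum_{|\alpha|\leq k}a_{\alpha}\partial^{\alpha}\ \Big|\ a_{\alpha}\in K\Big\},
\qquad D^{-1}=0.$$
An element $a\in K=D^0$ acts by multiplication, so the composition $\varepsilon\circ a$ must be
distinguished from the value $\varepsilon(a)$. We say that $\varepsilon$ \textit{preserves} $R$ if
$\varepsilon(R)\subset R$. All derivations are $\C$-linear.

We call $q\in X$ \textit{general} if it is non-singular, the finitely many functions under
consideration are regular at $q$, and $z=y-y(q)$ is a system of local coordinates at $q$. Such points
form a dense open set. At a general point, the $L$ monomials $z^{\gamma}$, $|\gamma|\leq n$, form a
basis of $\Ox_{X,q}/\m_q^{n+1}$, in which a function $g$ has coordinates
$\partial^{\gamma}g(q)/\gamma!$.

\subsection{Dual bases and a trace}

The first lemma is a known translation of the hypothesis (cf. \cite{DN}, Section 2).

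\begin{lem}\label{l. dual}
Suppose that $\pi_n$ is an isomorphism. Then there exist $f_1,\ldots,f_L\in R$ and operators
$\delta_1,\ldots,\delta_L\in D^n$ preserving $R$ such that $(\delta_i(f_j))$ is the identity matrix.
\end{lem}
\begin{proof}
As $G_n$ extends to $X$, the quotients $(\C[t]/\mt^{n+1})/G_n(q)$ form a vector bundle $\mathcal P$
of rank $L$ on $X$. Its fiber at a non-singular point $q$ is $\Ox_{X,q}/\m_q^{n+1}$. Given $g\in R$,
lift it to $\tilde g\in\Ox_{\C^s,p}$. The Taylor expansion of $\tilde g(q+t)$ defines a section
$j(g)$ of $\mathcal P$ near $p$. Its value at a non-singular point is the class of $g$, so it does
not depend on the lift.

The sections $j((x-p)^{\alpha})$ span the fiber at $p$. Hence there are $f_1,\ldots,f_L\in R$ such
that the $j(f_i)$ form a frame near $p$. For every $g\in R$ we then have $j(g)=\sum_ig_ij(f_i)$ with
$g_i\in R$. Reading these facts at general points, we find that the square matrix
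$(\partial^{\gamma}f_i)$ is invertible over $K$ and that
$$\partial^{\gamma}g=\sum_ig_i\,\partial^{\gamma}f_i,\qquad|\gamma|\leq n.$$
Solving this system gives $g_i=\delta_i(g)$, where $\delta_i\in D^n$ does not depend on $g$. These
operators have the required properties.
\end{proof}

Fix such $f_i$ and $\delta_i$. For a differential operator $\varepsilon$ on $K$, define
$$\Psi(\varepsilon)=\sum_{i=1}^L\delta_i\circ\varepsilon\circ f_i.$$
The map $\Psi$ is $\C$-linear. It has the following two evident properties, which pass to every
polynomial in $\Psi$ with complex coefficients:
\begin{itemize}
\item[(P1)] If $\varepsilon$ preserves $R$, so does $\Psi(\varepsilon)$.
\item[(P2)] $\Psi(\varepsilon\circ a)=\Psi(\varepsilon)\circ a$ for all $a\in K$.
\end{itemize}
One would expect $\Psi$ to raise the order of an operator by $n$. The key point is that it does not
raise it at all.

\begin{lem}\label{l. trace}
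Let $c_k=\binom{n+d+k}{n}$, $k\geq0$. If $\varepsilon\in D^k$, then
$\Psi(\varepsilon)-c_k\varepsilon\in D^{k-1}$.
\end{lem}
\begin{proof}
Write $\varepsilon=\sum a_{\alpha}\partial^{\alpha}$ and
$\Psi(\varepsilon)=\sum b_{\alpha}\partial^{\alpha}$, where $a_{\alpha}=0$ for $|\alpha|>k$. Fix
$\beta$ with $|\beta|\geq k$ and a general point $q$. We have to show that
$b_{\beta}(q)=c_ka_{\beta}(q)$.

The map $\mu:g\mapsto\varepsilon(z^{\beta}g)$ sends every power of $\m_q$ into itself, so it acts on
$\Ox_{X,q}/\m_q^{n+1}$. The linear forms $g\mapsto\delta_i(g)(q)$ vanish on $\m_q^{n+1}$. By lemma
\ref{l. dual}, the $f_i$ form a basis of this quotient, and these forms are the dual basis. Therefore
$$\beta!\,b_{\beta}(q)=\Psi(\varepsilon)(z^{\beta})(q)=\sum_i\delta_i(\mu(f_i))(q)=\tr\mu.$$
Now we compute the trace in the basis $z^{\gamma}$. A non-zero term
$a_{\alpha}\partial^{\alpha}(z^{\beta+\gamma})$ of $\mu(z^{\gamma})$ is a multiple of the monomial
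$z^{\beta+\gamma-\alpha}$, whose degree is at least $|\gamma|$. It can contribute to the coefficient
of $z^{\gamma}$ only if $\alpha=\beta$. Thus
$$\tr\mu=a_{\beta}(q)\sum_{|\gamma|\leq n}\frac{(\beta+\gamma)!}{\gamma!}
=\beta!\,a_{\beta}(q)\sum_{|\gamma|\leq n}\ \prod_{j=1}^d\binom{\beta_j+\gamma_j}{\gamma_j}.$$
The last sum is the coefficient of $T^n$ in
$$(1-T)^{-1}\prod_{j=1}^d(1-T)^{-\beta_j-1}=(1-T)^{-|\beta|-d-1},$$
that is, $c_{|\beta|}$. So $b_{\beta}(q)=c_{|\beta|}a_{\beta}(q)$. This equals $c_ka_{\beta}(q)$,
since $a_{\beta}=0$ when $|\beta|>k$.
\end{proof}

\subsection{From operators of order $n$ to derivations}

Since $n\geq1$, we have $c_0<c_1<\cdots<c_n$. A polynomial in $\Psi$ can therefore separate operators
of different orders. We borrow this device from equivariant quantization, where it is applied to the
Casimir operator of a Lie algebra (see \cite{DLO}).

\begin{pro}\label{p. derivations}
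Suppose that $\pi_n$ is an isomorphism, and let $f_i$ be as in lemma \ref{l. dual}. There exist
derivations $\theta_1,\ldots,\theta_L$ of $K$ preserving $R$ such that every derivation $\theta$ of
$K$ satisfies
\begin{equation}\label{e. expansion}
\theta=\sum_{i=1}^L\theta(f_i)\,\theta_i.
\end{equation}
\end{pro}
\begin{proof}
Let $Q=(\Psi-c_2)\cdots(\Psi-c_n)$, which is the identity if $n=1$. By lemma \ref{l. trace},
$Q(D^n)\subset D^1$. For $\varepsilon\in D^1$, consider the derivation
$\sigma(\varepsilon)=\varepsilon-\varepsilon(1)$. The Leibniz rule and lemma \ref{l. trace} give
$$\sigma(\varepsilon\circ a)=a\,\sigma(\varepsilon)\quad(a\in K),\qquad
\sigma(\Psi(\varepsilon))=c_1\sigma(\varepsilon).$$
Let $\theta$ be a derivation of $K$. We have $\theta\circ f_i=f_i\circ\theta+\theta(f_i)$, and
$\sum_i\delta_i\circ f_i=\Psi(1)=c_0$ by the case $k=0$ of lemma \ref{l. trace}. Hence
$$(\Psi-c_0)(\theta)=\sum_i\delta_i\circ\theta(f_i).$$
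Apply $Q$, using (P2), and then $\sigma$. The result is
$$c\,\theta=\sum_i\theta(f_i)\,\sigma(Q(\delta_i)),\qquad
c=(c_1-c_0)\prod_{k=2}^n(c_1-c_k)\neq0.$$
The derivations $\theta_i=c^{-1}\sigma(Q(\delta_i))$ preserve $R$ by (P1).
\end{proof}

It remains to pass from these derivations to non-singularity. That step is classical: it goes back
to O. Zariski and underlies B. Teissier's proof of Nobile's theorem (see \cite{DN}, Section 2). We
include an argument, so that not even the case $n=1$ is assumed.

\begin{teo}\label{t. general}
Let $X\subset\C^s$ be an irreducible variety and $n\geq1$. Then $\pi_n:\Na\rightarrow X$ is an
isomorphism if and only if $X$ is non-singular.
\end{teo}
\begin{proof}
As before, one implication is trivial. Suppose that $\pi_n$ is an isomorphism. We show that the
arbitrary point $p$ fixed above is non-singular.

Consider the matrix $E=(\theta_i(f_j))$, which has entries in $R$. Taking $\theta=\theta_i$ in
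(\ref{e. expansion}) gives $E^2=E$. The derivations of $K$ form a $K$-vector space of dimension $d$,
and computing the trace of its identity map from (\ref{e. expansion}) gives $\tr E=d$. So $E(p)$ has
rank $d$, and some $(d\times d)$-submatrix of $E$ is invertible over $R$. Multiplying by its inverse,
we obtain $w_1,\ldots,w_d\in R$ and derivations $\xi_1,\ldots,\xi_d$ of $R$ such that $(\xi_i(w_j))$
is the identity matrix.

The $\xi_i$ act on polynomials in $w$ as the partial derivatives. Thus, if $P$ is a non-zero
polynomial, some composition of the $\xi_i$ sends $P(w)$ to a non-zero constant. In particular the
$w_j$ are algebraically independent, and $K$ is algebraic over $\C(w)$. Any non-zero $a\in R$ then
satisfies an equation
$$P_r(w)a^r+\cdots+P_1(w)a+P_0(w)=0$$
with polynomial coefficients and $P_0\neq0$, so that $P_0(w)\in aR$. It follows that $R$ is the only
non-zero ideal of $R$ stable under all derivations of $R$.

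Now let $F_1,\ldots,F_m$ generate the ideal of $X$, and let $H$ be their Jacobian matrix, with entries
taken in $R$. Its $(s-d)$-minors generate a non-zero ideal $\ida$, which defines $S(X)$ near $p$. A
derivation $\xi$ of $R$ lifts to a derivation $\tilde\xi=\sum_lv_l\,\partial/\partial x_l$ of
$\Ox_{\C^s,p}$, and $\tilde\xi(F_i)=\sum_kB_{ik}F_k$ for some matrix $B$. Differentiating these
equations with respect to $x_j$ and restricting to $X$, we get
$$\xi(H)=BH-HC,\qquad C=(\partial v_l/\partial x_j)_{l,j}.$$
The derivative of a minor of $H$ is linear in $\xi(H)$. Expanding by rows for the term $BH$ and by
columns for the term $HC$, we see that it is an $R$-linear combination of minors of the same size.
Hence $\xi(\ida)\subset\ida$. We conclude that $\ida=R$, that is, $p$ is non-singular.
\end{proof}

\begin{rem}
Unlike theorem \ref{t. normal}, this theorem requires characteristic zero. We used it to divide by
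$c$ and by factorials, and to differentiate $P(w)$ down to a non-zero constant. In characteristic
$2$, every higher Nash blowup of the cusp is an isomorphism (see \cite{Y} and \cite{DN}, Section 2).
\end{rem}

\end{document}
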